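\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathrm{PP}}
\DeclareMathOperator{\tr}{tr}

\title[A Short Proof of the Mass Decomposition]
{A Short Proof of the Mass Decomposition in the Exterior Schwarzschild Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mass decomposition of Finster and R\"oken for Dirac waves outside a
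Schwarzschild black hole is given a short proof. With the help of the Hilbert
transform, the integrand of the space-time inner product is written as a radial
derivative. Its two boundary values are the two terms of the decomposition.
The same computation, with the frequency in place of the mass, gives the scalar
product. The spectra of the fermionic signature and flux operators then follow
from identities for $2\times2$-matrices. No integral representation of the
propagator is needed. A factor of two in the normalization of these operators
is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The fermionic signature operator of Finster and Reintjes~\cite{finite,infinite}
compares two pairings of Dirac wave functions in a globally hyperbolic
space-time~$\mathscr M$. These are the conserved scalar product on the
space~$\H_m$ of solutions of mass~$m$, and the space-time inner product,
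\begin{equation}\label{pairings}
(\psi_m|\phi_m)_m = 2\pi\int_{\mathscr N}\Sl\psi_m|\gamma^j\nu_j\,\phi_m\Sr\,d\mu_{\mathscr N}\,,
\qquad
\bra\psi|\phi\ket=\int_{\mathscr M}\Sl\psi|\phi\Sr\,d\mu_{\mathscr M}\,.
\end{equation}
Here $\mathscr N$ is a Cauchy surface with future unit normal~$\nu$. To make the
second integral converge, one evaluates it on superpositions
$\p\psi=\int_I\psi_m\,dm$ over an interval~$I$ of masses. For the exterior
Schwarzschild geometry, Finster and R\"oken~\cite{FR} obtained the
\emph{mass decomposition}
\begin{equation}\label{decomp}
\bra\p\psi|\p\phi\ket=\int_I(\psi_m|\Sig_m\phi_m)_m\,dm
+\frac i\pi\int_I dm\int_I dm'\,\frac{\PP}{m-m'}\,\mathfrak B(\psi_m,\phi_{m'})\,,
\end{equation}
where $\PP$ is the principal value and $\mathfrak B$ is a smooth kernel which
records the flux through the horizon. They also found the spectra of the
\emph{fermionic signature operator}~$\Sig_m$ and of the \emph{fermionic flux
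operator}~$\B_m$, which represents $\mathfrak B$ at $m=m'$. We prove these
results, namely \cite[Theorems~3.3, 4.1 and~5.1]{FR}, on the same domain and
with the same explicit formulas, up to the normalization discussed below.

The proof in~\cite{FR} has several stages. The contribution of $m\neq m'$ is
found by integration by parts. The singularity at $m=m'$ is computed separately
from a regularized radial integral, up to an undetermined bounded kernel, and
the two results are matched. The scalar product is taken from the integral
representation of the propagator due to Finster, Kamran, Smoller and
Yau~\cite{FKSY}, whose coefficients are then evaluated by contour integration.
The recent extension to the Reissner--Nordstr\"om geometry~\cite{FK} likewise
treats the diagonal separately and starts from an integral representation.

Our proof replaces these stages by one computation. We pair two families of
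radial solutions at a fixed radius, using the Hilbert transform in the mass.
This pairing~$Q$ has three properties.
\begin{itemize}
\item[(i)] Its radial derivative is exactly the integrand of the space-time
inner product. Hence the diagonal needs no separate treatment.
\item[(ii)] It is bounded on~$L^2$. Hence error terms which tend to zero do not
affect its boundary values.
\item[(iii)] On a rapidly oscillating function, the Hilbert transform acts
asymptotically as a constant. Hence $Q$ becomes a single integral.
\end{itemize}
At infinity the phases of the solutions depend on the mass, and (iii) gives the
first term in~\eqref{decomp}. At the horizon they do not, and the principal
value survives. If the frequency is varied instead of the mass, then (iii)
applies at both ends, and the outcome is the scalar product.

The tools are classical. The Green identity behind~(i) also underlies
\cite[Lemma~3.6]{FR}. Dividing it by the difference of the spectral parameters
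is the Christoffel--Darboux device, and estimating the resulting kernel by the
Hilbert transform is familiar from orthogonal expansions~\cite{pollard}.
That continuum eigenfunctions are normalized by their asymptotic amplitudes is
a textbook principle~\cite[\S21]{LL}. What we add is the observation that these
tools yield both pairings in~\eqref{pairings} at once.

Treating the two pairings together also reveals a mismatch of constants
in~\cite{FR}. The operators whose spectra are computed there are $2\Sig_m$
and~$2\B_m$, if $\Sig_m$ and $\B_m$ are normalized by~\eqref{pairings}
and~\eqref{decomp}. We keep the norm of the angular eigenfunctions as a free
constant, so that both the printed and the corrected formulas can be read off
(see Section~\ref{secnorm}).

Section~\ref{secprelim} sets up the radial equation and derives the asymptotics
of its solutions. Section~\ref{secmass} contains the main argument. The two
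operators are treated in Sections~\ref{secsig} and~\ref{secflux}. To define them
on all of~$\H_m$, one needs the known fact that the domain is dense. The appendix
gives a direct proof, so that the separation of variables is all we take from
the literature on black holes.

\section{Preliminaries}\label{secprelim}
\subsection{The Separated Dirac Equation}
We write the metric outside a black hole of mass $M>0$ as
$N^2(dt^2-du^2)-r^2d\Omega^2$, where
\[ N=\sqrt{1-2M/r}\,,\qquad u=r+2M\log\Big(\frac r{2M}-1\Big)\in\R\,. \]
In the spinor frame of~\cite[Section~2.2]{FR}, the integrands
in~\eqref{pairings} are $\la\psi,\phi\ra_{\C^4}$ (on a surface of constant~$t$)
and
$-\la\psi,\big(\begin{smallmatrix}0&\1\\ \1&0\end{smallmatrix}\big)\phi\ra_{\C^4}$.
Inner products are antilinear in the first argument. Chandrasekhar's separation
of variables (see~\cite{chandra} and~\cite[Sections~2.3 and~2.4]{FR})
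decomposes a wave function into angular momentum modes
\begin{equation}\label{ansatz}
\psi=\frac{e^{-ik\varphi}}{r\sqrt N}\,
\big(x_-\Xi_-,\;x_+\Xi_+,\;x_+\Xi_-,\;x_-\Xi_+\big)^T .
\end{equation}
Here $x=(x_+,x_-)$ depends on $(t,u)$, and $e^{-ik\varphi}\,\Xi(\vartheta)$ runs
through an orthogonal basis of angular eigenfunctions with real
eigenvalues~$\lambda$. Distinct modes are orthogonal for both pairings. We
therefore write all formulas for one mode. Set
\[ c:=\int_{S^2}\big(|\Xi_+|^2+|\Xi_-|^2\big)\,. \]
If $\psi,\phi$ have radial parts $x,y$, then inserting~\eqref{ansatz}
into~\eqref{pairings} gives
\begin{equation}\label{seppair}
(\psi|\phi)_m=2\pi c\int\la x,y\ra\,du\,,\qquad
\bra\psi|\phi\ket=-c\iint\la x,N\sigma_1y\ra\,dt\,du\,,
\end{equation}
where the $\sigma_j$ are the Pauli matrices. The Dirac equation becomes
$i\partial_tx=Hx$ with
\[ H=i\sigma_3\partial_u-mN\sigma_1+\frac{\lambda N}r\,\sigma_2\,. \]
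Since the potential is bounded, $H$ is selfadjoint on the Sobolev space
$W^{1,2}(\R,\C^2)$. The equation $HX=\omega X$ is the \emph{radial equation}
\begin{equation}\label{radial}
\sigma_3\,\partial_uX=-iVX\,,\qquad V:=\omega+mN\sigma_1-\frac{\lambda N}r\,\sigma_2\,.
\end{equation}
We let $m$ vary in a bounded open interval $I\subset(0,\infty)$ and denote the
sign function by~$\epsilon$.\footnote{For negative masses, the frequency ranges
are defined by~$|m|$. The only other change is the sign of~$\partial_m\Phi$ in
the proof of Lemma~\ref{lemmalimit}, which reverses the sign of the single mass
integral.}

Throughout, $p$ stands for one of the two parameters $\omega$ and~$m$, the other
being held fixed. The matrix $V$ is Hermitian and affine in~$p$. Solutions
$X(p)$ and $Y(p')$ of~\eqref{radial} therefore satisfy the Green identity
\begin{equation}\label{green}
\partial_u\la X(p),\sigma_3Y(p')\ra=i\,(p-p')\,\la X(p),(\partial_pV)\,Y(p')\ra\,.
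\end{equation}
Note that $\partial_\omega V=\1$ and $\partial_mV=N\sigma_1$ are the two weights
in~\eqref{seppair}.

\subsection{Asymptotics of the Radial Solutions}
The next lemma is a variant of~\cite[Lemmas~3.1 and~3.5]{FKSY} which keeps track
of the parameters. Put $\kappa=|\omega^2-m^2|^{1/2}$ and
\[ \Phi=\epsilon(\omega)\Big(\kappa u+\frac{Mm^2}\kappa\,\log u\Big)\,. \]

\begin{Lemma}\label{lemmaode}
Let $X$ be a solution of~\eqref{radial} which depends smoothly on $(\omega,m)$.
The following statements hold locally uniformly in these parameters.
\begin{itemize}
\item[\rm(a)] Write $X=e^{-i\omega u\sigma_3}Z$. As $u\to-\infty$, the function
$Z$ converges, together with all its parameter derivatives, to a limit~$X_0$.
For fixed parameters, $X\mapsto X_0$ is an isomorphism onto~$\C^2$.
\item[\rm(b)] Let $|\omega|>m$. For large~$u$ there is a Hermitian matrix~$A$
with $A\sigma_3A=\sigma_3$, independent of~$X$ and smooth in $(1/r,\omega,m)$ up
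to $1/r=0$, such that
\[ X=A\,e^{-i\Phi\sigma_3}Z\,,\qquad Z\to X_\infty\,,\qquad
\partial_pZ=O(\log u)\qquad\text{as }u\to\infty\,. \]
At $1/r=0$ one has $A=e^{\Theta\sigma_1}$ with
$\Theta=\frac14\log\frac{\omega-m}{\omega+m}$.
\item[\rm(c)] Let $|\omega|<m$. The bounded solutions form a line which depends
smoothly on $(\omega,m)$, and they decay exponentially as $u\to\infty$. For
these solutions we set $X_\infty=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We have $\partial_uZ=DZ$ with the trace-free matrix
\[ D=-i\,e^{i\omega u\sigma_3}\,\sigma_3(V-\omega)\,e^{-i\omega u\sigma_3}\,. \]
As $N=O(e^{u/4M})$, this matrix and its parameter derivatives decay
exponentially. Gronwall's inequality gives the convergence. The fundamental
matrix has constant determinant, so its limit is invertible.

(b) Let $q=\epsilon(\omega)\sqrt{\det V}$. For large~$u$ the matrix $V/q$ is
positive, and conjugation by~$\sigma_3$ inverts it. Thus $A:=(V/q)^{-1/2}$
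satisfies $A\sigma_3A=\sigma_3$ and $AVA=q$, and it has the stated value at
$1/r=0$. Now $\partial_uZ=DZ$ holds with
\[ D=i(\partial_u\Phi-q)\,\sigma_3
-e^{i\Phi\sigma_3}A^{-1}(\partial_uA)\,e^{-i\Phi\sigma_3}\,. \]
We have $q=\epsilon(\omega)\big(\kappa+\frac{Mm^2}{\kappa r}\big)+O(r^{-2})$ and
$\frac1r=\frac1u+O(u^{-2}\log u)$. Hence $\partial_u\Phi-q=O(u^{-2}\log u)$ and
$\partial_uA=O(u^{-2})$, and the same bounds hold for their $p$-derivatives.
Since $\partial_p\Phi=O(u)$, it follows that $D$ is integrable and
$\partial_pD=O(1/u)$. Apply Gronwall's inequality first to~$Z$ and then
to~$\partial_pZ$.

(c) Write $-i\sigma_3V=L+W(u)$ with $W(u)\to0$ as $u\to\infty$. The constant
matrix $L$ has eigenvalues~$\pm\kappa$, with spectral projections~$\Pi_\pm$. By
variation of constants, a bounded function on $[u_0,\infty)$
solves~\eqref{radial} if and only if
\[ X(u)=e^{-\kappa(u-u_0)}v+\int_{u_0}^ue^{-\kappa(u-s)}\,\Pi_-WX\,ds
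-\int_u^\infty e^{\kappa(u-s)}\,\Pi_+WX\,ds \]
for some $v$ in the range of~$\Pi_-$. Fix $0<\delta<\kappa$. For large~$u_0$ the
integral operator is a contraction, depending smoothly on the parameters, in
both of the norms $\sup|X|$ and $\sup e^{\delta u}|X|$. This gives the claim.
\end{proof}

Taking $p=p'$ in~\eqref{green}, we obtain for bounded solutions
\begin{equation}\label{flux}
\la X_0,\sigma_3Y_0\ra=\la X_\infty,\sigma_3Y_\infty\ra\,.
\end{equation}
We use the fundamental solutions $X^\omega_{m,a}$ of~\cite{FR} and denote their
limits $X_0$ and $X_\infty$ by $f^\omega_{0,m,a}$ and $f^\omega_{\infty,m,a}$.
For $|\omega|>m$ and $a=1,2$, they are defined by requiring that
$f^\omega_{0,m,a}$ be the standard basis of~$\C^2$. The vectors
$f^\omega_{\infty,m,a}$ are the \emph{transmission coefficients}. For
$|\omega|<m$ only $a=1$ occurs, and $X^\omega_{m,1}$ is the bounded solution with
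$|f^\omega_{0,m,1}|=1$ and a smoothly chosen phase. For instance, the first
component of $f^\omega_{0,m,1}$ can be taken to be $1/\sqrt2$, by~\eqref{flux}.

\section{Proof of the Mass Decomposition}\label{secmass}
We work on the domain of~\cite[Definition~3.1]{FR}.

\begin{Def}
The space $\H^\infty$ consists of the families $(\psi_m)_{m\in I}$ with finitely
many modes, each having a radial part
\begin{equation}\label{packet}
x_m(t,u)=\int e^{-i\omega t}X(u;\omega,m)\,d\omega\,,\qquad
X=\sum_a\hat\psi_{m,a}(\omega)\,X^\omega_{m,a}\,,
\end{equation}
whose coefficients are smooth with compact support in
$\{(\omega,m)\in\R\times I:|\omega|\neq m\}$. Fixing the mass gives the
space~$\H_m^\infty$.
\end{Def}

In this section, $X$ and $Y$ are the functions associated by~\eqref{packet} with
$\psi,\phi\in\H^\infty$.

\begin{Thm}[mass decomposition]\label{thmmass}
For $\psi,\phi\in\H^\infty$ the integral $\bra\p\psi|\p\phi\ket$ converges
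absolutely, and in each mode
\begin{align*}
\bra\p\psi|\p\phi\ket
&=2\pi^2c\int_Idm\int_{|\omega|>m}\epsilon(\omega)\sum_{a,b}
\overline{\hat\psi_{m,a}}\,\hat\phi_{m,b}\,
\la f^\omega_{\infty,m,a},f^\omega_{\infty,m,b}\ra\,d\omega\\
&\quad-2\pi ic\int_Idm\int_Idm'\,\frac{\PP}{m-m'}\int\sum_{a,b}
\overline{\hat\psi_{m,a}}\,\hat\phi_{m',b}\,
\la f^\omega_{0,m,a},\sigma_3f^\omega_{0,m',b}\ra\,d\omega\,.
\end{align*}
The second line is the double integral in~\eqref{decomp} with the smooth kernel
\begin{equation}\label{kernel}
\mathfrak B(\psi_m,\phi_{m'})=-2\pi^2c\int\la X_0(\omega,m),\sigma_3Y_0(\omega,m')\ra\,d\omega\,.
\end{equation}
\end{Thm}

\subsection{A Primitive for the Radial Integrands}
For $v,w\in C_0^\infty(\R,\C^2)$ set $\check v(s)=\int e^{isp}\,v(p)\,dp$ and
\begin{equation}\label{Qdef}
Q(v,w):=-i\iint\frac{\PP}{p-p'}\,\la v(p),\sigma_3w(p')\ra\,dp\,dp'
=\frac12\int\epsilon(s)\,\la\check v(s),\sigma_3\check w(s)\ra\,ds\,.
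\end{equation}
The last equality is the distributional formula
$\frac12\int\epsilon(s)\,e^{-isp}\,ds=-i\,\PP/p$. Plancherel's theorem shows that
\begin{equation}\label{Qbound}
|Q(v,w)|\le\pi\,\|v\|_{L^2}\,\|w\|_{L^2}\,.
\end{equation}
We apply $Q$ to $X(u)$ and $Y(u)$, regarded as functions of~$p$. When we
differentiate in~$u$, the factor $p-p'$ in~\eqref{green} cancels the pole, so
that
\begin{equation}\label{primitive}
\frac d{du}\,Q\big(X(u),Y(u)\big)=\Big\la\int X\,dp\,,\;(\partial_pV)\int Y\,dp\Big\ra\,.
\end{equation}
It remains to find the boundary values.

\begin{Lemma}\label{lemmalimit}
The limits of $Q(X(u),Y(u))$ are as follows:
\[ \renewcommand{\arraystretch}{1.6}
\begin{array}{c|cc}
 & u\to-\infty & u\to+\infty\\ \hline
p=m & Q(X_0,Y_0) & -\pi\,\epsilon(\omega)\int\la X_\infty,Y_\infty\ra\,dm\\
p=\omega & \quad-\pi\int\la X_0,Y_0\ra\,d\omega\quad & \pi\int\la X_\infty,Y_\infty\ra\,d\omega
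\end{array} \]
In all cases but the upper left one, $\int X\,dp=O(|u|^{-1}\log|u|)$, uniformly
in the other parameter.
\end{Lemma}

\begin{proof}
Let $Z$ and $\tilde Z$ be the amplitudes of $X$ and $Y$ from
Lemma~\ref{lemmaode}. In the upper left case, the factor $e^{-i\omega u\sigma_3}$
does not depend on~$p$ and drops out of~\eqref{Qdef}. Thus
$Q(X,Y)=Q(Z,\tilde Z)\to Q(X_0,Y_0)$ by~\eqref{Qbound}.

Next let $u\to+\infty$. The parts of $X$ and $Y$ supported in $|\omega|<m$ decay
exponentially, and by~\eqref{Qbound} they can be discarded. Put $\tau=1$ if
$p=\omega$ and $\tau=-\epsilon(\omega)$ if $p=m$. Since
\[ \partial_\omega\Phi=\frac{|\omega|}\kappa\,u+O(\log u)\,,\qquad
\partial_m\Phi=-\epsilon(\omega)\,\frac m\kappa\,u+O(\log u)\,, \]
there is $\delta>0$ such that $\tau\,\partial_p\Phi\ge\delta u$ on the support
of~$X$ for large~$u$. Moreover, $\partial_p^2\Phi=O(u)$. Split
\[ X=X^++X^-\,,\qquad X^\pm=e^{\mp i\Phi}\,a^\pm\,,\qquad
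a^\pm=\tfrac12\,A\,(\1\pm\sigma_3)\,Z\,. \]
By Lemma~\ref{lemmaode}(b), $a^\pm=O(1)$ and $\partial_pa^\pm=O(\log u)$. On the
half-line $\pm\tau s\le0$ we have $|s\mp\partial_p\Phi|\ge|s|+\delta u$, and one
integration by parts gives
\begin{equation}\label{ibp}
|\check X^\pm(s)|\le\int\Big|\partial_p\Big(\frac{a^\pm}{s\mp\partial_p\Phi}\Big)\Big|\,dp
\le\frac{C\log u}{|s|+u}\qquad(\pm\tau s\le0)\,.
\end{equation}
At $s=0$ this is the asserted decay of $\int X\,dp$. The right side
of~\eqref{ibp} tends to zero in $L^2(ds)$, and on the opposite half-line
$\epsilon(s)=\pm\tau$. Therefore
\[ \epsilon\,\check X=\tau\,(\check X^+-\check X^-)+o(1)\qquad\text{in }L^2(ds)\,. \]
With $U=A\,e^{-i\Phi\sigma_3}$ we have $X^+-X^-=U\sigma_3Z$, $Y=U\tilde Z$ and
$U^*\sigma_3U=\sigma_3$. Hence \eqref{Qdef} and Plancherel's theorem yield
\[ Q(X,Y)=\pi\tau\int\la U\sigma_3Z,\sigma_3U\tilde Z\ra\,dp+o(1)
=\pi\tau\int\la Z,\tilde Z\ra\,dp+o(1)\,. \]
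This proves the right column.

In the lower left case, the same argument applies at all frequencies, with
$A=\1$, $\Phi=\omega u$, $\tau=-1$ and with $|u|$ in place of~$u$ in the
estimates. The bounds on the amplitudes now come from Lemma~\ref{lemmaode}(a).
\end{proof}

\subsection{Evaluation of the Two Inner Products}
\begin{proof}[Proof of Theorem~\ref{thmmass}]
Take $p=m$. The function $N\,|\int X\,dm|^2$ has compact support in~$\omega$. It
decays exponentially as $u\to-\infty$ and is $O(u^{-2}\log^2u)$ as
$u\to\infty$. It is therefore integrable in $(\omega,u)$, and the same holds
for~$Y$. By Plancherel's theorem in~$t$ and the Schwarz inequality, the
space-time integral converges absolutely. Using \eqref{seppair},
\eqref{primitive} and the first row of Lemma~\ref{lemmalimit}, we get
\begin{align*}
\bra\p\psi|\p\phi\ket
&=-2\pi c\int d\omega\int du\;\Big\la\int X\,dm\,,\,N\sigma_1\int Y\,dm\Big\ra\\
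&=-2\pi c\int d\omega\;Q\big(X(u),Y(u)\big)\Big|_{u=-\infty}^{u=\infty}\\
&=2\pi^2c\iint\epsilon(\omega)\,\la X_\infty,Y_\infty\ra\,dm\,d\omega
+2\pi c\int Q(X_0,Y_0)\,d\omega\,.
\end{align*}
By Lemma~\ref{lemmaode}(a), $X_0$ and $Y_0$ are smooth with compact support.
Thus \eqref{kernel} is smooth, and the $\omega$-integral commutes with the
principal value. Expanding $X$ and $Y$ as in~\eqref{packet} gives the stated
formula.
\end{proof}

Now take $p=\omega$. The decay in Lemma~\ref{lemmalimit} shows that
$\H^\infty_m\subset\H_m$. By \eqref{seppair}, \eqref{primitive} and the second
row of that lemma,
\[ (\psi_m|\phi_m)_m=2\pi^2c\int\big(\la X_0,Y_0\ra+\la X_\infty,Y_\infty\ra\big)\,d\omega\,. \]
For $|\omega|>m$, let $F$ be the matrix with columns $f^\omega_{\infty,m,1}$ and
$f^\omega_{\infty,m,2}$, and put $G=F^*F$. For $|\omega|<m$, put $G=0$.
Collecting the coefficients in a vector~$\hat\psi_m$, we have shown that
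\begin{equation}\label{scalar}
(\psi_m|\phi_m)_m=2\pi^2c\int\la\hat\psi_m,(\1+G)\,\hat\phi_m\ra\,d\omega\,.
\end{equation}

\section{The Spectrum of the Fermionic Signature Operator}\label{secsig}
We first note some consequences of~\eqref{scalar}, for fixed~$m$. If
coefficients supported in a compact subset of $\R\setminus\{\pm m\}$ converge
in~$L^2$, then the solutions~\eqref{packet} converge pointwise and in~$\H_m$.
Hence \eqref{packet} and~\eqref{scalar} extend to square integrable coefficients
with such support. Since $\H^\infty_m$ is dense in~$\H_m$
(Lemma~\ref{lemmadense}), the map $\psi_m\mapsto\hat\psi_m$ identifies each mode
of~$\H_m$ with the weighted $L^2$-space defined by~\eqref{scalar}. It turns $H$
into multiplication by~$\omega$.

Let $\Psi^\omega_{m,a}$ be the spinor~\eqref{ansatz} with radial
part~$X^\omega_{m,a}$, and identify solutions with their values at $t=0$.
Then \eqref{scalar} says that
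\begin{equation}\label{Tdef}
\hat\psi_{m,a}(\omega)=\frac1{2\pi^2c}\sum_bT_{ab}\,(\Psi^\omega_{m,b}|\psi_m)_m\,,
\qquad T:=(\1+G)^{-1}.
\end{equation}
As for the Fourier transform, the pairing with $\Psi^\omega_{m,b}$ is defined by
testing in~$\omega$. By Fubini's theorem, it is the ordinary spatial integral
whenever the radial part of~$\psi_m$ is integrable. For $c=1$, \eqref{Tdef} is
the expansion formula in~\cite[Section~2.5]{FR}, so $T$ is the matrix denoted
there by~$(t_{ab})$.

By Theorem~\ref{thmmass}, the decomposition~\eqref{decomp} holds if we define
\begin{equation}\label{Sdef}
(\psi_m|\Sig_m\phi_m)_m:=2\pi^2c\int\epsilon(\omega)\,\la\hat\psi_m,G\,\hat\phi_m\ra\,d\omega\,.
\end{equation}
For $|\omega|>m$ we abbreviate $g=|f^\omega_{\infty,m,1}|^2$.

\begin{Thm}\label{thmsig}
Formula~\eqref{Sdef} determines a unique bounded symmetric operator on~$\H_m$,
and $\|\Sig_m\|\le1$. This operator preserves the modes and commutes with~$H$.
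In each mode it multiplies $\hat\psi_m(\omega)$ by a matrix $\Sig_m(\omega)$,
that is, $\Sig_m=\int\Sig_m(\omega)\,dE_\omega$ with $E$ the spectral measure
of~$H$. This matrix vanishes for $|\omega|<m$. For $|\omega|>m$,
\begin{equation}\label{Smatrix}
\Sig_m(\omega)=\frac{\epsilon(\omega)}{2(g+1)}\,T^{-1}\,,\qquad
\text{with eigenvalues}\quad\frac12\bigg(\epsilon(\omega)\pm\sqrt{\frac{g-1}{g+1}}\,\bigg)\,.
\end{equation}
In particular, it is positive definite for $\omega>m$ and negative definite for
$\omega<-m$. For $\psi_m\in\H^\infty_m$,
\begin{equation}\label{Sint}
\Sig_m\psi_m=\frac1{4\pi^2c}\int_{|\omega|>m}\frac{\epsilon(\omega)}{g+1}
\sum_{a=1}^2\Psi^\omega_{m,a}\,(\Psi^\omega_{m,a}|\psi_m)_m\,d\omega\,.
\end{equation}
\end{Thm}

\begin{proof}
Since $0\le G\le\1+G$, the form~\eqref{Sdef} is bounded by one with respect
to~\eqref{scalar}, in every mode. It is represented by multiplication with
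\[ \Sig_m(\omega)=\epsilon(\omega)\,(\1+G)^{-1}G\,. \]
Let $|\omega|>m$. By~\eqref{flux} we have $F^*\sigma_3F=\sigma_3$, and hence also
$F\sigma_3F^*=\sigma_3$. Taking the determinant and the trace of the last
equation gives $\det G=1$ and $\tr(\sigma_3G)=0$. Thus
\begin{equation}\label{G}
\det G=1\,,\qquad G_{11}=G_{22}=g\ge1\,.
\end{equation}
The eigenvalues of $G$ are therefore $g\pm\sqrt{g^2-1}$, and the
Cayley--Hamilton theorem reads $(\1+G)^2=2(g+1)\,G$. This
proves~\eqref{Smatrix}. Inserting~\eqref{Tdef} and using~\eqref{packet}, we
obtain~\eqref{Sint}.
\end{proof}

\section{The Spectrum of the Fermionic Flux Operator}\label{secflux}
The flux operator is defined by
$(\psi_m|\B_m\phi_m)_m=\mathfrak B(\psi_m,\phi_m)$.

\begin{Thm}\label{thmflux}
The operator $\B_m$ is symmetric with $\|\B_m\|\le\frac12$. It preserves the
modes and commutes with~$H$. In each mode, $\B_m=\int\B_m(\omega)\,dE_\omega$,
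where $\B_m(\omega)=0$ for $|\omega|<m$. For $|\omega|>m$,
\[ \B_m(\omega)=-\frac1{2(g+1)}\,\sigma_3\,T^{-1}\,,\qquad
\text{with eigenvalues}\quad\pm\frac12\sqrt{\frac2{g+1}}\,. \]
For $\psi_m\in\H^\infty_m$,
\[ \B_m\psi_m=\frac1{4\pi^2c}\int_{|\omega|>m}\frac1{g+1}
\sum_{a=1}^2(-1)^a\,\Psi^\omega_{m,a}\,(\Psi^\omega_{m,a}|\psi_m)_m\,d\omega\,. \]
\end{Thm}

\begin{proof}
At $m=m'$, the integrand of~\eqref{kernel} vanishes for $|\omega|<m$
by~\eqref{flux}. For $|\omega|>m$ it equals
$\la\hat\psi_m,\sigma_3\hat\phi_m\ra$, and comparison with~\eqref{scalar} gives
$\B_m(\omega)=-(\1+G)^{-1}\sigma_3$. By~\eqref{G}, the matrix $\1+G$ has
determinant $2(g+1)$ and adjugate $\sigma_3(\1+G)\sigma_3$. Hence $\B_m(\omega)$
has the stated form, with trace zero and determinant $-1/(2(g+1))$. This gives
the eigenvalues. As $\B_m(\omega)$ is symmetric for the weight $\1+G$, it also
gives the norm bound. The last formula follows from~\eqref{Tdef}
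and~\eqref{packet}.
\end{proof}

\section{Normalization and the Fermionic Projector State}\label{secnorm}
We now compare constants with~\cite{FR}. The angular eigenfunctions there are
orthonormal, which means $c=1$. For this value, \eqref{scalar} agrees
with~\cite[Lemma~3.2]{FR}. In the separated space-time inner product
of~\cite[Section~3.2]{FR}, however, a factor of two is inserted because each
radial component appears twice in~\eqref{ansatz}. The two appearances carry the
weights $|\Xi_+|^2$ and~$|\Xi_-|^2$, whose integrals add up to~$c$. So this step
amounts to taking $c=2$. The three theorems of~\cite{FR} are recovered as
follows.
\begin{itemize}
\item[(i)] The formula of \cite[Theorem~3.3]{FR} is Theorem~\ref{thmmass} with
$c=2$.
\item[(ii)] The operators in \cite[Theorems~4.1 and~5.1]{FR} are defined by
representing the forms with $c=2$ in the scalar product with $c=1$. They are
thus $2\Sig_m$ and $2\B_m$. Setting $c=1$ in Theorems~\ref{thmsig}
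and~\ref{thmflux} and multiplying by two gives all the assertions made about
them. These include the norm bounds $2$ and~$1$ and the eigenvalues
$\epsilon(\omega)\pm\sqrt{(g-1)/(g+1)}$ and $\pm\sqrt{2/(g+1)}$.
\end{itemize}
The operators belonging to~\eqref{decomp} are $\Sig_m$ and $\B_m$, and they do
not depend on~$c$. As a check, in the limit $g\to\infty$ of total reflection the
eigenvalues in~\eqref{Smatrix} tend to $0$ and $\epsilon(\omega)$. The latter is
the value in Minkowski space~\cite{infinite}.

The factor of two has no effect on the fermionic projector state. This state is
built from the negative spectral projection of~$\Sig_m$, and
Theorem~\ref{thmsig} gives
\[ \chi_{(-\infty,0)}(\Sig_m)=\chi_{(-\infty,-m)}(H)\,. \]

\appendix
\section{Denseness of the Domain}
The following fact is not used in Theorem~\ref{thmmass}. It is a known
consequence of~\cite[Theorem~3.6]{FKSY}. The direct proof below follows the
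principle that bounded solutions force absolutely continuous spectrum
(see~\cite{simon}).

\begin{Lemma}\label{lemmadense}
The space $\H^\infty_m$ is dense in~$\H_m$.
\end{Lemma}

\begin{proof}
We work in one mode. For $x\in L^2(\R,\C^2)$ and $J\subset\R$ write $x_J=E(J)x$.
By Lemma~\ref{lemmaode}(a), $H$ has no eigenvalues. It thus suffices to
approximate $x_K$, where $K$ is a compact interval in $\R\setminus\{\pm m\}$.

Let $R_\omega(u)$ be the fundamental matrix of~\eqref{radial} with
$R_\omega(0)=\1$. It has determinant one. By Lemma~\ref{lemmaode}(a), both
$R_\omega$ and its inverse are bounded for $\omega\in K$ on every half-line
$u\le u_1$. For an interval $J\subset K$ and $\omega\in J$ we have
$\|(H-\omega)x_J\|\le|J|\,\|x_J\|$. Variation of constants and the Schwarz
inequality give
\begin{equation}\label{voc}
\big|R_\omega(u)^{-1}x_J(u)-x_J(0)\big|\le C\,|J|\,|u|^{1/2}\,\|x_J\|\qquad(u\le u_1)\,.
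\end{equation}
Averaging over $-1/|J|<u<0$, we find $|x_J(0)|\le C\,|J|^{1/2}\|x_J\|$. Hence
$\sum_j|x_{J_j}(0)|^2/|J_j|\le C\|x\|^2$ for every partition of~$K$ into
intervals. By F.~Riesz's characterization of primitives of $L^2$-functions,
$x_J(0)=\int_J\xi\,d\omega$ for some $\xi\in L^2(K,\C^2)$.

Now fix~$u$, apply~\eqref{voc} to the pieces $J_j$ of a partition of~$J$,
multiply by $R_{\omega_j}(u)$ with $\omega_j\in J_j$, and add. The total error
is at most $C(\sum_j|J_j|^2)^{1/2}\|x\|$, which tends to zero with the mesh.
Thus
\[ x_J(u)=\int_JX(u;\omega)\,d\omega\,,\qquad X(u;\omega):=R_\omega(u)\,\xi(\omega)\,. \]
By the Sobolev inequality, $|x_B(u)|\le C\|x\|$ for all $u$ and all finite unions
$B$ of intervals in~$K$. So $\int_K|X(u;\omega)|\,d\omega$ is bounded in~$u$, and
Fatou's lemma gives $\liminf_{u\to\infty}|X(u;\omega)|<\infty$ for almost
every~$\omega$. If $|\omega|<m$, this forces $X$ to be a multiple of the decaying
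solution, because $\det R_\omega=1$ makes every other solution tend to infinity.

Hence $x_K$ has the form~\eqref{packet} with coefficients in $L^2(K)$. Mollify
these coefficients. The resulting elements of~$\H^\infty_m$ converge to~$x_K$
pointwise, and by~\eqref{scalar} also in norm.
\end{proof}

\end{document}
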